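\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pn}{{\mathbb{P}^n}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tF}{{\rm T}_{\mathscr{F}}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lder}{\mathcal{L}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title[Second Chern class and transverse structure]{The second Chern class and the transverse structure of a foliation}
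\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z_2$ be the codimension-two part of the singular scheme of a degree-$d$ codimension-one foliation on $\pn$. Muniz proved that $\deg Z_2\geq d+1$, and that equality forces a rational first integral. We prove that the foliation is transversely projective whenever $\deg Z_2\leq \frac{65}{256}(d+2)^2$. For $d\geq 400$, we show that the least value of $\deg Z_2$ among foliations that are not transversely affine is exactly $\lfloor (d-1)^2/4\rfloor+3d+1$, and that the extremal foliations are pull-backs of hypergeometric equations or of their confluences. Equivalently, we obtain the optimal upper bound for the second Chern class of these foliations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sF$ be a codimension-one foliation of degree $d$ on the complex projective space $\pn$, $n\geq 3$. Its tangent sheaf $\tF$ and its singular scheme $Z$ fit into the sequence
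\begin{equation}\label{eq:def}
0\lra \tF\lra {\rm T}\pn\stackrel{\omega}{\lra}\sI_Z(d+2)\lra 0,
\end{equation}
where $\omega\wedge d\omega=0$. If $Z_2$ denotes the part of $Z$ of pure codimension two, then
\[
c_2(\tF)=\frac{(n-2)(n-1-2d)}{2}+d^2+d+1-\deg Z_2 .
\]
Improving a result of Fassarella \cite{Fa}, Muniz \cite{Mu} proved that $d+1\leq\deg Z_2\leq d^2+d+1$, and that $\deg Z_2=d+1$ only for rational foliations of type $(1,d+1)$. This suggests that a small singular scheme forces some kind of integrability, and raises the question of how small it has to be.

Recall that $\sF$ is \emph{transversely projective} if, on an affine chart, there are rational $1$-forms $\theta$ and $\xi$ such that
\begin{equation}\label{eq:triple}
d\omega=\theta\wedge\omega,\qquad d\theta=\xi\wedge\omega,\qquad d\xi=\xi\wedge\theta .
\end{equation}
It is \emph{transversely affine} if one can take $\xi=0$. The latter condition amounts to the existence of a Liouvillian first integral \cite{Si}. Our first result produces a transverse structure in a range that is quadratic in $d$.

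\begin{MainTheorem}\label{thm:A}
Let $\sF$ be a degree-$d$ codimension-one foliation on $\pn$. If
\[
\deg Z_2\leq \Big(\frac14+\frac1{256}\Big)(d+2)^2,
\]
then $\sF$ is transversely projective.
\end{MainTheorem}

What matters about the constant is that it exceeds $1/4$. The form $d\omega$ defines a rank-two sheaf $E$, which is unstable when $\deg Z_2<(d+2)^2/4$. Theorem \ref{thm:A} reaches into the range where $E$ may be stable, and this is where foliations without Liouvillian first integral begin to appear. We can then say exactly where they appear.

\begin{MainTheorem}\label{thm:B}
Let $\sF$ be a codimension-one foliation of degree $d\geq 400$ on $\pn$ which is not transversely affine. Then
\[
\deg Z_2\geq \Big\lfloor\frac{(d-1)^2}{4}\Big\rfloor+3d+1
\]
or, equivalently,
\[
c_2(\tF)\leq \Big\lceil\frac{3(d-1)^2}{4}\Big\rceil-1+\frac{(n-2)(n-1-2d)}{2}.
\]
The bound is attained for every such $d$ and every $n\geq3$. Moreover, if $\deg Z_2\leq (d+2)(d+8)/4$, in particular if equality holds, then in suitable homogeneous coordinates
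\begin{equation}\label{eq:normal}
\omega=p\,(F\,dG-G\,dF)+F^2\alpha+FG\,\beta+G^2\gamma .
\end{equation}
Here $F$ and $G$ are homogeneous of degrees $\lfloor\frac{d-1}2\rfloor$ and $\lceil\frac{d-1}2\rceil$, while the cubic $p$ and the polynomial $1$-forms $\alpha,\beta,\gamma$ involve only the variables $x_0,x_1$.
\end{MainTheorem}

The form \eqref{eq:normal} is the pull-back of a Riccati equation over $\PP^1$ with three poles, counted with multiplicity. For the two stronger notions of integrability, the thresholds are linear in $d$.

\begin{MainTheorem}\label{thm:C}
Let $\sF$ be a degree-$d$ codimension-one foliation on $\pn$.
\begin{enumerate}
\item If $d\geq3$ and $\deg Z_2\leq 2d$, then $\sF$ is rational of type $(1,d+1)$ or $(2,d)$.
\item If $d\geq 8$ and $\deg Z_2\leq 3d$, then $\sF$ is defined by a closed rational $1$-form.
\end{enumerate}
In these degrees, there are foliations with $\deg Z_2=2d+1$ and no rational first integral, and foliations with $\deg Z_2=3d+1$ that are not defined by a closed rational $1$-form.
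\end{MainTheorem}

We do not obtain the best constant in Theorem \ref{thm:A}, nor the best range of $d$ in Theorem \ref{thm:B}. Example \ref{ex:third} shows that the constant cannot exceed $1/3$, which we expect to be the correct value. It also shows that the bound in Theorem \ref{thm:B} fails for $d=5$, so some restriction on $d$ is necessary.

Several ingredients come from earlier work. The sheaf $E$ plays the role of the rank-two bundle attached to a compact Kupka component in \cite{CS}, and its sections correspond to the first-order unfoldings studied in \cite{MMQ,Mu}. The closest precedent of Theorem \ref{thm:A} is due to Calvo-Andrade \cite{CA}, who obtains a projective structure from a compact Kupka component of radial type, a situation in which $c_1^2=4c_2$. The use of Bogomolov's inequality to split an extension away from a small divisor is the method of Mumford and Reider \cite{Re}. We apply it to the Atiyah class of $E$, viewed as a symmetric cubic tensor as in \cite{Ka}. Theorem \ref{thm:B} also relies on the structure theorem of Loray, Pereira and Touzet \cite{LPT}.

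Section \ref{sec:Prelim} contains the lemmas on $E$ and its connections. Section \ref{sec:Main} contains the proofs of the three theorems and the examples.

\section{Preliminaries}\label{sec:Prelim}

Throughout the paper we write
\[
M=\frac{d+2}{2},\qquad \Delta=\deg Z_2-M^2 .
\]
For a subscheme or a coherent sheaf supported in codimension at least two, $\deg$ denotes the degree of its codimension-two cycle, which may be zero. Subsets of codimension three affect neither this number nor $c_1$ and $c_2$. We therefore treat reflexive sheaves as locally free, require sequences to be exact only outside such subsets, and replace tensor products and symmetric powers by their reflexive hulls. Twists by half-integers are understood formally.

\subsection{Forms on the affine cone}
Let $R$ be the radial vector field on $\CC^{n+1}$. A form $\eta$ has \emph{weight} $k$ if $\lder_R\eta=k\eta$. The $1$-forms of weight zero make up the sheaf $\hO\cong\OO(-1)^{n+1}$ on $\pn$. We regard $\omega$ as a polynomial $1$-form of weight $2M$ with $i_R\omega=0$, and we set $\sigma=d\omega$. Then $i_R\sigma=2M\omega$ and $\sigma\wedge\sigma=0$. Hence, away from $Z$, we can write locally $\sigma=du\wedge dv\neq0$. Define
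\[
E=\{\lambda\in\hO \mid \lambda\wedge\sigma=0\}.
\]
This is a saturated reflexive subsheaf of rank two, and $\sigma$ trivializes $(\det E)(2M)$. Note that $\omega$ is a section of $E(2M)$.

\begin{lemma}\label{lem:affine}
Let $\lambda$ be a rational section of some $E(s)$, not proportional to $\omega$, and let $h=i_R\lambda$. Then $h\neq0$ and $h\,d\omega=2M\lambda\wedge\omega$. If $\lambda\wedge d\lambda=0$, then $\lambda/h$ is closed and $\sF$ is transversely affine.
\end{lemma}

\begin{proof}
Contracting $\lambda\wedge\sigma=0$ with $R$ gives the first assertion. The second follows from $i_R(\lambda\wedge d\lambda)=h\,d\lambda-dh\wedge\lambda$.
\end{proof}

The next lemma computes the part of $Z$ that lies on a hypersurface.

\begin{lemma}\label{lem:parallel}
Let $P=\{p=0\}$ be a possibly non-reduced hypersurface of degree $r$. Let $\eta$ be a polynomial $1$-form of weight $w$ whose zero scheme $Z(\eta)$ contains no component of $P$. If $p$ divides $\eta\wedge\omega$, then
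\[
\deg(Z\cap P)=r(2M-w)+\deg(Z(\eta)\cap P).
\]
\end{lemma}

\begin{proof}
For a general constant vector field $v$, the polynomials $f=\omega(v)$ and $g=\eta(v)$ are prime to $p$, and $g\omega\equiv f\eta \pmod p$. Thus $g\,\sI_Z\OO_P=f\,\sI_{Z(\eta)}\OO_P$. Since $f$ and $g$ are not zero divisors on $P$, the subscheme defined by this ideal has degree
\[
r(w-1)+\deg(Z\cap P)=r(2M-1)+\deg(Z(\eta)\cap P).\qedhere
\]
\end{proof}

Put $\eta_0=x_0dx_1-x_1dx_0$. If a cubic $p\in\CC[x_0,x_1]$ divides $\eta_0\wedge\omega$, the lemma gives
\begin{equation}\label{eq:cubic}
\deg(Z\cap P)=3d+1 .
\end{equation}

\subsection{Chern classes and slopes}
Consider the sheaves
\[
E_0=E(M),\qquad \Lambda=(\hO/E)^{\vee\vee},\qquad \cT=\Lambda/(\hO/E).
\]
Then $c_1(E_0)=0$, and $\cT$ is supported on $Z$. Let $t=\deg\cT\geq 0$.

\begin{lemma}\label{lem:c2}
We have $c_2(E_0)=\Delta-t$.
\end{lemma}

\begin{proof}
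Away from $Z$, the natural map $\Omega^1_\pn/\OO(-2M)\to\hO/E$ is an isomorphism. Hence $\Lambda\cong\tF^\vee$, and \eqref{eq:def} gives $\ch_2(\Lambda)=\ch_2(\hO)-2M^2+\deg Z_2$. Therefore
\[
\ch_2(E)=\ch_2(\hO)-\ch_2(\Lambda)+t=2M^2-\deg Z_2+t,
\]
that is, $c_2(E)=\deg Z_2-t$.
\end{proof}

We use two standard facts about slope semistability, see \cite[Chapters 3 and 7]{HL}. First, tensor products and symmetric powers of semistable sheaves are semistable. Second, let $l_1,\dots,l_{\rk\cG}$ be the Harder--Narasimhan slopes of a torsion-free sheaf $\cG$, repeated according to the ranks of the factors. Bogomolov's inequality, applied to each factor, gives
\begin{equation}\label{eq:bog}
2\ch_2(\cG)\leq\sum l_i^2 .
\end{equation}

Let $a=\mu_{\max}(E_0)\geq0$, so that $\mu_{\max}(S^kE_0)=ka$. Write $\nu(\cA)$ for the largest first Chern class of a subsheaf of $\cA$. We have
\[
\begin{array}{c|cccc}
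\cA & E_0 & E_0\otimes E_0 & S^3E_0 & S^3E_0\otimes E_0\\ \hline
c_2(\cA) & \Delta-t & 4(\Delta-t) & 10(\Delta-t) & 24(\Delta-t)\\
\nu(\cA) & a & 2a & 4a & 8a
\end{array}
\]
The Chern classes follow from the splitting principle. The last row follows from semistability if $a=0$, and from the filtration induced by the destabilizing subsheaf of $E_0$ if $a>0$.

\begin{lemma}\label{lem:ext}
Let $0\to\cA\to\cG\to\sI(g)\to0$ be exact, where $g\geq0$, the sheaf $\cA$ is torsion-free with $c_1(\cA)=0$, and $\sI$ is the ideal of a subscheme of codimension at least two. Suppose that $\nu(\cA)\leq\nu$ and $\mu_{\max}(\cG)\leq u$. Then $c=c_2(\cA)+\deg(\OO/\sI)$ satisfies
\begin{align}
c&\geq (g-u)(u-\nu)-\nu^2,\label{eq:ext1}\\
2c&\geq g^2-u(g+\nu)-\nu^2.\label{eq:ext2}
\end{align}
\end{lemma}

\begin{proof}
We have $c_1(\cG)=g$ and $2\ch_2(\cG)=g^2-2c$. Every subsheaf of $\cG$ has first Chern class at most $g+\nu$. So the positive slopes $l_i$ have sum at most $g+\nu$, and the negative ones have sum at least $-\nu$.

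The negative slopes contribute at most $\nu^2$ to $\sum l_i^2$, and the positive ones at most $u(g+\nu)$. The positive ones also contribute at most $u^2+(g+\nu-u)^2$. This follows by convexity if $g+\nu\leq 2u$, and from the previous bound otherwise. Now apply \eqref{eq:bog}.
\end{proof}

Such extensions arise as follows. Let $\cA$ be reflexive and let $\phi$ be a nonzero section of $\cA\otimes\Lambda$. The preimage $\cG_\phi\subset\cA\otimes\hO$ of $\OO\cdot\phi$ fits into
\begin{equation}\label{eq:lift}
0\lra\cA\otimes E\lra\cG_\phi\lra\sI\lra0,\qquad \deg(\OO/\sI)\leq t\,\rk\cA .
\end{equation}
Indeed, $\sI$ is the annihilator of the image of $\phi$ in $\cA\otimes\cT$.

\begin{lemma}\label{lem:a}
Suppose that $a>0$, and let $\lambda\in H^0(E(M-a))$ generate the destabilizing subsheaf. If $\lambda\wedge d\lambda\neq0$, then $\Delta\geq aM$. Consequently, every foliation that is not transversely affine satisfies $0\leq a\leq\Delta/M$.
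\end{lemma}

\begin{proof}
Writing $\sigma=du\wedge dv$ away from $Z$, we see that $\lambda\wedge d\lambda=\phi\wedge\sigma$, where $\phi$ is well defined modulo $E$. By reflexivity, $\phi$ is a nonzero section of $\Lambda(-2a)$. Twisting \eqref{eq:lift}, we get
\[
0\lra E_0\lra\cG\lra\sI(M+2a)\lra0,\qquad \cG\subset\hO(M).
\]
Lemma \ref{lem:ext} applies with $u=M$, $\nu=a$ and $c\leq\Delta$. It gives $\Delta\geq 2aM-3a^2$ and $2\Delta\geq aM+3a^2$. The first inequality proves the claim if $3a\leq M$, and the second if $3a\geq M$.

The form $\lambda$ is not proportional to $\omega$, because its weight is smaller than $2M$. So the last assertion follows from Lemma \ref{lem:affine} if $a>0$. If $a=0$, it follows from \eqref{eq:bog} and Lemma \ref{lem:c2}.
\end{proof}

\subsection{Adapted connections}
By a \emph{connection} on $E$ we mean a rational connection with values in $\hO\otimes E$. Equivalently, it is a rational connection on the pull-back of $E$ to $\CC^{n+1}\setminus\{0\}$ that commutes with the homotheties. We call $\nabla$ \emph{adapted} if $\nabla\sigma=0$ and the exterior product sends $\nabla\lambda$ to $d\lambda$ for every $\lambda\in E$.

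\begin{lemma}\label{lem:Q}
There is an exact sequence
\[
0\lra S^3E_0(-M)\lra\cQ\lra\sI\lra0,\qquad\deg(\OO/\sI)\leq 3t,
\]
with $\cQ$ reflexive and with the following property. Each section of $\cQ(b)$ with nonzero image $f\in H^0(\OO(b))$ defines an adapted connection $\nabla$ such that $f\nabla$ has no poles.
\end{lemma}

\begin{proof}
Let $\cQ$ be the sheaf of pairs $(f,D)$, where $f\in\OO$ and $D\colon E\to\hO\otimes E$ is additive, subject to three conditions: $D(g\lambda)=f\,dg\otimes\lambda+gD\lambda$; the exterior product sends $D\lambda$ to $f\,d\lambda$; and $D\sigma=0$. Take a local frame $\lambda_1,\lambda_2$ of $E$, and write $\lambda_1\wedge\lambda_2=\rho\,\sigma$ and $D\lambda_i=\sum_j\Theta_{ij}\otimes\lambda_j$. The conditions become
\begin{equation}\label{eq:adapted}
f\,d\lambda_i=\sum_j\Theta_{ij}\wedge\lambda_j,\qquad \tr\Theta=f\,d\rho/\rho .
\end{equation}
They are linear in $(f,\Theta)$, so $\cQ$ is reflexive. Let $\sI$ be the image of $(f,D)\mapsto f$.

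Away from $Z$, the first equation with $f=1$ has local solutions, since $E=\langle du,dv\rangle$. They are unique modulo $E$. By reflexivity they define a matrix $\overline\Theta$ with entries in $\Lambda$, and $\tr\overline\Theta$ is the class of $d\rho/\rho$. Hence the image of $\overline\Theta$ modulo $\hO/E$ is a traceless matrix with entries in $\cT$. We claim that $\sI$ is its annihilator. This gives local embeddings $\OO/\sI\subset\cT^3$, and so the bound on the degree.

Clearly $\sI$ lies in the annihilator. Conversely, suppose that $f\overline\Theta$ lifts to a matrix $\Theta$ with entries in $\hO$. Then the errors in \eqref{eq:adapted} lie in $E^\vee\otimes\det E$ and in $E$, respectively. Adding to $\Theta$ a matrix with entries in $E$ changes them through the map
\[
E^\vee\otimes E\otimes E\lra(E^\vee\otimes\det E)\oplus E
\]
given by exterior product and trace. This map is surjective, which proves the claim. Its kernel is $S^3E\otimes(\det E)^{-1}=S^3E_0(-M)$. Finally, a pair with $f\neq0$ gives $\nabla=D/f$.
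\end{proof}

\begin{lemma}\label{lem:flat}
Suppose that $\sF$ is not transversely affine and that $\nabla$ is a flat adapted connection. Then $\nabla_R=\lder_R-M$, and $\sF$ is transversely projective. Moreover, $\nabla$ has no invariant line, even over a finite extension of $\CC(\pn)$.
\end{lemma}

\begin{proof}
Suppose that a rational section $\lambda$ of some $E(s)$ spans an invariant line. Then $d\lambda=\vartheta\wedge\lambda$ with $\vartheta$ closed. Thus $\sF$ is transversely affine, directly if $\lambda$ is proportional to $\omega$, and by Lemma \ref{lem:affine} otherwise. So there is no such line.

The operator $\lder_R-\nabla_R$ is a horizontal rational endomorphism of $E$ with trace $2M$. Its eigenvalues are constant and its eigenspaces are invariant, so it equals $M$. Local horizontal sections on the cone are therefore closed forms of weight $M$. They have a basis $dU_1,dU_2$, with $U_i$ of weight $M$ and $dU_1\wedge dU_2=\sigma$. Contracting with $R$, we find
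\begin{equation}\label{eq:U}
2\omega=U_1dU_2-U_2dU_1 .
\end{equation}
Choose a rational section $\theta$ of $E$ with $\theta\wedge\omega=\sigma$. By \eqref{eq:U} and $\nabla\sigma=0$, there is a rational $1$-form $\xi$ such that
\begin{equation}\label{eq:matrix}
\nabla\omega=\tfrac12\,\theta\otimes\omega-\tfrac12\,\omega\otimes\theta,\qquad
\nabla\theta=\xi\otimes\omega-\tfrac12\,\theta\otimes\theta .
\end{equation}
The flatness of \eqref{eq:matrix} is precisely \eqref{eq:triple}.

Now restrict \eqref{eq:matrix} to an affine chart. An invariant line over a finite extension is spanned by $\theta+u\omega$ for an algebraic function $u$. Its connection form is $-\frac12(\theta+u\omega)$, which must be closed. Averaging over the conjugates of $u$ gives a closed rational form $\theta+\bar u\omega$. Then $\sF$ is transversely affine, a contradiction.
\end{proof}

\subsection{The polar divisor}\label{ssec:polar}
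In this subsection we keep the hypotheses of Lemma \ref{lem:flat}. Near a point outside $Z$, write $\omega=w^2dy$, where $y$ is a local submersion on $\pn$ and $w$ is a unit of weight $M$. Then $U_i=w\,\varphi_i(y)$. By \eqref{eq:U} the Wronskian of $\varphi_1,\varphi_2$ is constant, so both solve an equation $\varphi''=q(y)\varphi$. In the frame $e_1=dw$, $e_2=w\,dy$ we obtain
\[
\nabla e_1=-q\,dy\otimes e_2,\qquad \nabla e_2=-dy\otimes e_1 .
\]
In particular $q$ is meromorphic, and each component $C$ of the polar divisor of $\nabla$ is invariant by $\sF$. Let $j_C$ be the order of the pole, and put
\[
m_C=\lceil j_C/2\rceil,\qquad P=\sum m_C\,C=\{p=0\},\qquad r=\deg P .
\]
The slope (Katz invariant) of $\nabla$ along $C$ is $\max\{0,j_C/2-1\}$. Thus $\nabla$ has regular singularities if and only if $P$ is reduced. We refer to \cite[Chapter 3]{PS} for slopes and exponential factors.

Let $V$ be the reflexive hull of $E+\OO(r-2M)\cdot\omega/p$. It is a variant of the minimal form of \cite{LP}. At a general point of $C=\{y=0\}$ it has the frame $e_1,\,y^{-m_C}e_2$. In this frame
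\begin{equation}\label{eq:pole}
\text{the matrix of $\nabla$ is $y^{-m_C}dy$ times a holomorphic matrix.}
\end{equation}
We have $c_1(V)=r-2M$. Set $a_V=\mu_{\max}(V)-\mu(V)$.

\begin{lemma}\label{lem:V}
We have $a_V\leq\max\{0,r/2-1\}$ and
\[
\deg Z_2\geq\deg(Z\cap P)+(M-r/2)^2-a_V^2 .
\]
\end{lemma}

\begin{proof}
If $a_V>0$, the destabilizing subsheaf of $V$ is not invariant by $\nabla$, but it is invariant by $\nabla_R=\lder_R-M$. By \eqref{eq:pole}, its second fundamental form is a nonzero section of $\Omega^1_\pn(r-2a_V)$. Hence $r-2a_V\geq2$.

The section $\omega/p$ of $V(2M-r)$ has no divisorial zeros. By \eqref{eq:bog}, its zero scheme $Y$ satisfies
\[
\deg Y=c_2(V(2M-r))\geq(M-r/2)^2-a_V^2 .
\]
If $f\in(\sI_Z:p)$, then $fp=\omega(v)$ for a local vector field $v$. Contraction with $v$ defines a local homomorphism $V\to\OO$ that sends $\omega/p$ to $f$. Thus $(\sI_Z:p)\subset\sI_Y$. We conclude because $\deg Z_2=\deg(Z\cap P)+\deg\OO/(\sI_Z:p)$.
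\end{proof}

For irregular singularities we use the following consequence of \cite[Theorem E]{LPT}. An irregular flat meromorphic $\mathfrak{sl}_2$-connection on a projective manifold either has an invariant line on a generically finite cover, or is projectively birationally equivalent to the pull-back of a connection on a curve by a rational map.

Suppose that $P$ is not reduced. By Lemma \ref{lem:flat}, the connection \eqref{eq:matrix} is then equivalent to $\pi^*\nabla_0$, for a rational map $\pi\colon\pn\dashrightarrow\PP^1$ and a connection $\nabla_0$ without invariant lines. We may assume that the general fiber of $\pi$ is irreducible. Let $e$ be its degree. The multiple components of $P$ are the components of the fibers over the irregular points of $\nabla_0$. Such a point has a slope $\kappa\in\frac12\mathbb{Z}_{>0}$. If $\sum n_CC$ is its fiber, then
\begin{equation}\label{eq:slope}
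j_C/2-1=n_C\kappa,\qquad\text{hence}\qquad e\kappa\leq\sum(m_C-1)\deg C .
\end{equation}
Write $p=p_1p_2$, where $p_1$ is the product of the simple factors of $p$. Let $\eta_\pi$ be a polynomial $1$-form without divisorial zeros that defines the fibers of $\pi$. By \eqref{eq:slope}, its weight is at most $2e\leq4\deg p_2$.

\begin{lemma}\label{lem:polar}
If $P$ is not reduced, then $p_2$ divides $\eta_\pi\wedge\omega$. In all cases,
\[
\Delta\geq r(M-4r).
\]
\end{lemma}

\begin{proof}
Take coordinates $(y,y_2,\dots,y_n)$ at a general point of a multiple component $C=\{y=0\}$, with $y$ a first integral as above. A local coordinate at $\pi(C)$ pulls back to $\tau=y^{n_C}u$, where $u$ is a unit. The exponential factors of $\nabla_0$ are $\pm Q(\tau)$, where $Q$ is a polynomial in $\tau^{-1/2}$ with leading monomial $\tau^{-\kappa}$.

For fixed general $y_2,\dots,y_n$, the polar parts in $y$ of $\pm Q(y^{n_C}u)$ are the exponential factors of $\varphi''=q(y)\varphi$. So they do not depend on $y_2,\dots,y_n$, and
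\[
\frac{\partial Q(\tau)}{\partial y_i}=\tau Q'(\tau)\,\frac1u\frac{\partial u}{\partial y_i}
\]
is bounded for $i\geq2$. Hence $\partial u/\partial y_i$ vanishes along $C$ to order at least $\lceil n_C\kappa\rceil=m_C-1$. Up to a unit, $\eta_\pi$ equals $n_Cdy+y\,du/u$. It follows that $y^{m_C}$ divides $\eta_\pi\wedge dy$, which proves the first assertion.

Since the components of $P$ are invariant, $p_1$ divides $dp_1\wedge\omega$. If $P$ is reduced, let $\eta=dp$. Otherwise let $\eta=g_1p_1\eta_\pi+g_2p_2\,dp_1$, where $g_1,g_2$ are general polynomials such that $\eta$ has weight $4r$. Lemma \ref{lem:parallel} gives $\deg(Z\cap P)\geq r(2M-4r)$. Lemma \ref{lem:V} then gives $\deg Z_2\geq r(2M-4r)+M^2-rM$.
\end{proof}

\begin{lemma}\label{lem:three}
If $r\leq3$, then $r=3$. Moreover, in suitable coordinates, $p\in\CC[x_0,x_1]$ and $p$ divides $\eta_0\wedge\omega$.
\end{lemma}

\begin{proof}
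Suppose first that $P$ is reduced. The group $\pi_1(\pn\setminus P)$ can be computed on a general plane, and the complement of a plane curve of degree at most three has abelian fundamental group unless the curve consists of three concurrent lines, see \cite[Chapter 4]{Di}. An abelian projective monodromy group has a finite orbit on $\PP^1$. As the singularities are regular, this orbit would give an algebraic invariant line, contradicting Lemma \ref{lem:flat}. So $P$ consists of three invariant hyperplanes in a pencil, and the claim follows.

If $P$ is not reduced, then it is $2L$, $3L$ or $2L+L'$, for distinct hyperplanes $L,L'$. Thus $\nabla_0$ has exactly one irregular point, say $\infty$, and $\pi$ is a polynomial of degree $e$ on $\pn\setminus L$. By \eqref{eq:slope}, $e\kappa\leq m_L-1$.

Assume that the projective monodromy of $\nabla_0$ is trivial around every finite point. The finite singularities can then be removed. If $\kappa\leq1$, the local model \eqref{eq:pole} at $\infty$ yields a projective connection with values in $\Omega^1_{\PP^1}(2\infty)\cong\OO_{\PP^1}$. This has an invariant line: the destabilizing subbundle if there is one, and an eigenline of the constant connection matrix otherwise. Therefore $\kappa\geq3/2$, which forces $P=3L$ and $e=1$.

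Assume now that the projective monodromy around some $c\in\CC$ is nontrivial. If a component of $\{\pi=c\}$ is not contained in $P$, then this monodromy has finite order, and the order divides the multiplicity of the component. But $\pi-c$ is not a proper power, since the general fiber is irreducible. Hence $P=2L+L'$ with $L'\subset\{\pi=c\}$, and $e\leq2$. If $e=2$, then $\pi-c$ is a square or has a simple component other than $L'$, and both are excluded. So $e=1$.

In both cases $r=3$ and $P$ is supported on fibers of the linear pencil $\pi$. We conclude by Lemma \ref{lem:polar} and the invariance of $L'$.
\end{proof}

\section{Main Results}\label{sec:Main}

Transversely affine foliations are transversely projective. So Theorem \ref{thm:A} is contained in the following statement.

\begin{theorem}[Theorem \ref{thm:A}]\label{thm:flat}
Suppose that $\sF$ is not transversely affine and that $\Delta\leq M^2/64$. Then $E$ carries a flat adapted connection, and $\sF$ is transversely projective. The polar divisor of the connection has degree at most $b$, for an integer $b$ such that
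\begin{equation}\label{eq:b}
0\leq b<M/4\qquad\text{and}\qquad b\,(M-b-4a)\leq10\Delta+16a^2 .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:a}, we have $\Delta\geq0$ and $a\leq M/64$.

We first construct the connection. Lemma \ref{lem:Q} gives
\[
0\lra S^3E_0\lra\cQ(M)\lra\sI(M)\lra0,
\]
with $c\leq10(\Delta-t)+3t\leq10\Delta\leq\frac{40}{256}M^2$. If $\mu_{\max}(\cQ(M))\leq3M/4$, then \eqref{eq:ext1} with $u=3M/4$ and $\nu=M/16$ gives $c\geq\frac{43}{256}M^2$, a contradiction. So the maximal destabilizing subsheaf of $\cQ(M)$ has slope greater than $3M/4$. Its first Chern class is at most $M+4a<3M/2$, so it has rank one. It is therefore $\OO(M-b)$ with $b<M/4$.

This subsheaf is not contained in $S^3E_0$, whose maximal slope is $3a$. Thus we get a polynomial $f\neq0$ of degree $b$ and an adapted connection $\nabla$ such that $f\nabla$ has no poles. The second inequality in \eqref{eq:b} is \eqref{eq:ext1} with $u=M-b$ and $\nu=4a$.

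We now prove that $\nabla$ is flat. In a local frame with $\nabla\lambda_i=\sum_j\Theta_{ij}\otimes\lambda_j$, the curvature is $K=d\Theta-\Theta\wedge\Theta$. It is traceless, and $f^2K$ has no poles. Differentiating $d\lambda_i=\sum_j\Theta_{ij}\wedge\lambda_j$ gives $\sum_jK_{ij}\wedge\lambda_j=0$. Hence $K_{ij}\wedge\sigma=0$. Away from $Z$, this means that the entries of $K$ lie in the middle term of
\[
0\lra\det E\lra E\wedge\hO\lra E\otimes\Lambda\lra0 .
\]
The traceless endomorphisms of $E$ form the sheaf $S^2E_0$. So $f^2K$ induces a global section of
\[
S^2E_0\otimes E\otimes\Lambda(2b)=(S^3E_0\oplus E_0)(2b-M)\otimes\Lambda .
\]
Suppose that its component $\phi$ in $S^kE_0(2b-M)\otimes\Lambda$ is nonzero, for $k=1$ or $k=3$. Twisting \eqref{eq:lift} by $g=2M-2b>3M/2$, we get
\[
0\lra S^kE_0\otimes E_0\lra\cG\lra\sI(g)\lra0,\qquad\cG\subset S^kE_0\otimes\hO(M).
\]
Here $\deg(\OO/\sI)\leq(k+1)t$, so $c\leq24\Delta\leq\frac{1536}{4096}M^2$. On the other hand, we may take $u=\frac{67}{64}M\geq M+3a$ and $\nu=\frac18M\geq8a$ in \eqref{eq:ext1}. This gives
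\[
c\geq\Big(\frac{29}{64}\cdot\frac{59}{64}-\frac1{64}\Big)M^2=\frac{1647}{4096}M^2,
\]
a contradiction. Therefore $f^2K$ is a section of $S^2E_0\otimes\det E(2b)$. This sheaf has maximal slope $2a+2b-2M<0$, so $K=0$. Lemma \ref{lem:flat} completes the proof.
\end{proof}

The sharpness assertions in Theorems \ref{thm:B} and \ref{thm:C} are proved in Example \ref{ex:sharp}. We first prove the remaining assertions.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The asserted lower bound is smaller than $(d+2)(d+8)/4=M^2+3M$, so we may assume that $\Delta\leq3M$. Since $M\geq201$, Theorem \ref{thm:flat} applies, and $a\leq3$ by Lemma \ref{lem:a}. Then \eqref{eq:b} gives
\[
b\,(M-b-12)\leq30M+144 .
\]
The left-hand side increases with $b$ for $b<M/4$, and $47(M-59)>30M+144$. Hence $r\leq b\leq46$, in the notation of \S\ref{ssec:polar}. If $r\geq4$, then Lemma \ref{lem:polar} gives $M\leq4r^2/(r-3)<197$, a contradiction.

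So Lemma \ref{lem:three} applies. By Lemma \ref{lem:V} and \eqref{eq:cubic}, we have $a_V\leq1/2$ and
\[
\deg Z_2\geq3d+1+\frac{(d-1)^2-1}{4}.
\]
As $\deg Z_2$ is an integer, this is the required bound.

It remains to find the normal form. Let $\partial_i=\partial/\partial x_i$. Since $p$ divides $\eta_0\wedge\omega$, it divides $\omega(\partial_i)$ for $i\geq2$. By \eqref{eq:pole}, the commuting operators $\nabla_{\partial_2},\dots,\nabla_{\partial_n}$ act on the graded module $\Gamma=\bigoplus_kH^0(V(k))$. They lower the degree, so they are locally nilpotent. Taylor's formula gives $\Gamma=\Gamma_0\otimes_\CC\CC[x_2,\dots,x_n]$, where $\Gamma_0$ is their common kernel. The module $\Gamma_0$ is finitely generated, graded and reflexive over $\CC[x_0,x_1]$, hence free.

Choose a homogeneous basis $v_1,v_2$ of $\Gamma_0$ with $v_1\wedge v_2=\sigma/2p$. By flatness and \eqref{eq:pole}, we have $p\nabla v_i=\sum_j\Theta_{ij}\otimes v_j$, where the $\Theta_{ij}$ are polynomial $1$-forms in $x_0,x_1$. Write $\omega/p=Fv_1+Gv_2$. The degrees of $F$ and $G$ have sum $2M-3=d-1$ and differ by $2a_V\leq1$. Taking exterior products in $V$, formula \eqref{eq:matrix} gives
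\[
\frac\omega p\wedge\nabla\frac\omega p=\frac\omega p\otimes(v_1\wedge v_2).
\]
Expanding the left-hand side yields \eqref{eq:normal}, with $\alpha=\Theta_{12}$, $\beta=\Theta_{22}-\Theta_{11}$ and $\gamma=-\Theta_{21}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
In both cases $\Delta<0$, so $a>0$ by \eqref{eq:bog}. By Lemma \ref{lem:a}, the destabilizing section $\lambda$ is integrable. It has weight $s=M-a<M$ and no divisorial zeros. Let $h=i_R\lambda=\prod h_i^{k_i}$. By Lemma \ref{lem:affine}, the form $\theta=2M\lambda/h$ is closed and $d\omega=\theta\wedge\omega$. The usual description of closed rational forms \cite{CM} gives
\begin{equation}\label{eq:closed}
\theta=\sum a_i\frac{dh_i}{h_i}+d\Big(\frac{H}{\prod h_i^{k_i-1}}\Big),
\end{equation}
with $a_i\in\CC$ and the last quotient homogeneous of degree zero. Since $h$ divides $\lambda\wedge\omega$ and vanishes on $Z(\lambda)$, Lemma \ref{lem:parallel} gives
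\begin{equation}\label{eq:s}
\deg Z_2\geq s(d+2-s)+\deg Z(\lambda).
\end{equation}

We claim that $\sF$ is rational of type $(s,d+2-s)$ if $\deg Z(\lambda)=0$. By \eqref{eq:closed}, $\lambda$ vanishes on $\{h_i=h_j=0\}$ for $i\neq j$, and on $\{h_i=H=0\}$ if $k_i\geq2$. So $h$ is irreducible and $\lambda=dh/s$. Next, every closed homogeneous polynomial $2$-form $\sigma'$ with $dh\wedge\sigma'=0$ equals $dh\wedge dF$ for a polynomial $F$. Indeed, the zeros of $dh$ have codimension at least three, so the de Rham--Saito lemma \cite{Sa} gives $\sigma'=dh\wedge\eta$. By induction on the weight, $d\eta=dh\wedge dF_1$. Hence $\eta=h\,dF_1+dF_2$, and we take $F=hF_1+F_2$. Applying this to $\sigma$ and contracting with $R$ proves the claim.

In case (1), inequality \eqref{eq:s} forces $s\leq2$ and $\deg Z(\lambda)=0$, the latter being automatic for $s=1$. So the claim applies.

In case (2), either $s\leq3$, or $(s,d)=(4,8)$ and $\deg Z(\lambda)=0$. By the claim we may assume that $s\leq3$. If $s=3$, then $\lambda$ cannot be written in two variables, for otherwise $\deg Z(\lambda)=4$ and \eqref{eq:s} gives $\deg Z_2\geq3d+1$.

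Suppose that $h$ is reduced. As in Lemma \ref{lem:three}, the complement of $\{h=0\}$ has abelian fundamental group. So the multivalued first integral $\Phi=\int\omega/\prod h_i^{a_i}$ has abelian monodromy in the affine group. If the monodromy consists of translations, then $d\Phi$ is rational. Otherwise it has a fixed point $c$. Then $(\Phi-c)\prod h_i^{a_i}$ is single-valued and of moderate growth, hence rational, and so is $d\Phi/(\Phi-c)$.

Suppose that $h$ is not reduced, say $h=x_0^2$, $x_0^3$ or $x_0^2x_1$. On the chart $x_0=1$, formula \eqref{eq:closed} shows that $\theta=dQ$ with $\deg Q=s-1$, or that $\theta=a_1dx_1/x_1+dQ$ with $\deg Q=1$. In suitable affine coordinates we then have $\theta=\sum\theta_i$, where $\theta_i$ involves only $y_i$. Since $\lambda$ cannot be written in two variables when $s=3$, either some $\theta_i$ equals $dy_i$, or $\theta_i=y_idy_i$ for two indices $i$.

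The algebraic de Rham complex of $\pn\setminus\{h=0\}$ with differential $d-\theta\wedge{}$ is the tensor product of the corresponding complexes in one variable. The factor for $dy_i$ is acyclic, and the factor for $y_idy_i$ has $H^0=0$. By the K\"unneth formula, $H^1=0$. Thus $\omega=dF-F\theta$ for a rational function $F$, and $\omega/F$ is closed.
\end{proof}

In the examples we use two classical facts, see \cite[\S2]{CLLPT} and \cite[\S2]{CP}. A foliation is transversely affine, or transversely projective, if and only if its pull-back by a dominant rational map is. A Riccati foliation has virtually solvable monodromy if it is transversely affine, and virtually abelian monodromy if it is defined by a closed rational $1$-form on a generically finite cover.

\begin{example}\label{ex:sharp}
Let $d\geq2$ and $k+l=d-1$, with $0\leq k\leq l$. Let $p\in\CC[x_0,x_1]$ be a reduced cubic. Take very general $1$-forms $\alpha,\beta,\gamma$ in $x_0,x_1$, of weights $3+l-k$, $3$ and $3+k-l$, subject to
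\[
i_R\alpha=i_R\gamma=0,\qquad i_R\beta=(k-l)p .
\]
Take general $F,G$ of degrees $k,l$. Then \eqref{eq:normal} is the pull-back, by $(x_1/x_0,\,G/Fx_0^{l-k})$, of a Riccati equation with three simple poles. We claim that it defines a foliation of degree $d$ with
\[
\deg Z_2=kl+3d+1 .
\]

The form $\omega$ vanishes on no component of $P=\{p=0\}$, and $p$ divides $\eta_0\wedge\omega$. By \eqref{eq:cubic}, it is enough to show that $(\sI_Z:p)$ agrees with $(F,G)$ in codimension two. This is clear at the general points of $\{F=G=0\}$, where $\sI_Z=(F,G)$.

Consider a point where $(F,G)\neq(0,0)$. If it is not on $P$, then the vanishing of $\omega$ imposes $n$ independent conditions on the $1$-jet of $(F,G)$. Along $P$, the ideal $(\sI_Z:p)$ contains $F\partial_iG-G\partial_iF$ for $i\geq2$. These impose $n-1$ conditions outside $\{x_0=x_1=0\}$, and at least $n-2$ on it. So for general $F,G$ the remaining zeros are finite in number, and the claim follows.

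If $l-k\leq1$, the Riccati equation is a hypergeometric equation with Zariski dense monodromy. So the foliation is not transversely affine, and it attains the bound of Theorem \ref{thm:B}.

If $k=0$ and $l\geq2$, then $\gamma=0$ and the equation is linear. Its multipliers have infinite order. Its monodromy has no finite fixed point, because the obstruction is a general linear combination of nonzero Beta integrals. So the monodromy is not virtually abelian. The foliation has $\deg Z_2=3d+1$ and is not defined by a closed rational $1$-form.

Finally, a very general logarithmic foliation of type $(1,1,d)$ has no rational first integral. Its scheme $Z_2$ is the reduced union of the pairwise intersections of the three poles \cite{CSV}, which has degree $2d+1$.
\end{example}

\begin{example}\label{ex:third}
Consider the foliation on $\CC^2$ given by
\[
X=v\,\partial_u-(u^2+v+u)\,\partial_v .
\]
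The eigenvalues at the origin are the roots $\zeta,\bar\zeta$ of $T^2+T+1$.

We first show that there is no invariant algebraic curve. Suppose that $X(f)=cf$ with $f$ irreducible, and give $u,v$ the weights $2,3$. Since $X$ raises the weight by at most one, $c$ is constant. The leading part of $f$ is killed by $X_1=v\partial_u-u^2\partial_v$, so we may assume that it is $H^m$, where $H=v^2/2+u^3/3$ and $m\geq1$. The next part $f_1$ satisfies $X_1(f_1)=H^{m-1}(cH+mv^2)$.

Integrate this equation against $du/v$ along the cycles of $\{H=h\}$. The period $\oint v\,du$ is proportional to $h^{5/6}$ and has derivative $\oint du/v$, so $c=-6m/5$. On the other hand, $X$ has exactly two separatrices at the origin, which gives $c\in\{0,\zeta,\bar\zeta,-1\}$. This is a contradiction.

A transverse projective structure would therefore have no poles on $\CC^2$. It would give a meromorphic first integral near the origin, which is impossible because $\zeta/\bar\zeta$ is not real. So the foliation is not transversely projective.

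Now pull it back by $u=F/x_0^{2k}$ and $v=G/x_0^{3k}$, with $F,G$ general of degrees $2k,3k$. With $\Psi=F^2+Gx_0^k+Fx_0^{2k}$, we get
\[
\omega=x_0G\,dG+x_0\Psi\,dF-k\,(3G^2+2F\Psi)\,dx_0,
\]
which has degree $d=6k-1$. A count of conditions as in Example \ref{ex:sharp} shows that $Z_2$ is the union of $\{G=\Psi=0\}$ and $\{x_0=3G^2+2F^3=0\}$, with multiplicity one. Hence
\[
\deg Z_2=12k^2+6k=\frac{(d+1)(d+4)}{3}.
\]
Letting $k\to\infty$ shows that the constant in Theorem \ref{thm:A} cannot exceed $1/3$. For $k=1$ we have $d=5$ and $\deg Z_2=18$, whereas the formula in Theorem \ref{thm:B} gives $20$.
\end{example}

\begin{thebibliography}{99}

\bibitem{CA} O.~Calvo-Andrade, \emph{Foliations with a radial Kupka set on projective spaces}, arXiv:1309.3298.

\bibitem{CS} O.~Calvo-Andrade and M.~G. Soares, \emph{Chern numbers of a Kupka component}, Ann. Inst. Fourier 44 (1994).

\bibitem{CLLPT} D.~Cerveau, A.~Lins Neto, F.~Loray, J.~V. Pereira and F.~Touzet, \emph{Complex codimension one singular foliations and Godbillon--Vey sequences}, Mosc. Math. J. 7 (2007).

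\bibitem{CM} D.~Cerveau and J.-F. Mattei, \emph{Formes int\'egrables holomorphes singuli\`eres}, Ast\'erisque 97 (1982).

\bibitem{CP} G.~Cousin and J.~V. Pereira, \emph{Transversely affine foliations on projective manifolds}, Math. Res. Lett. 21 (2014).

\bibitem{CSV} F.~Cukierman, M.~G. Soares and I.~Vainsencher, \emph{Singularities of logarithmic foliations}, Compos. Math. 142 (2006).

\bibitem{Di} A.~Dimca, \emph{Singularities and topology of hypersurfaces}, Springer, 1992.

\bibitem{Fa} T.~Fassarella, \emph{Sobre a aplica\c{c}\~ao de Gauss de folhea\c{c}\~oes holomorfas em espa\c{c}os projetivos}, PhD thesis, IMPA, 2008.

\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{Ka} M.~Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes}, Compos. Math. 115 (1999).

\bibitem{LP} F.~Loray and J.~V. Pereira, \emph{Transversely projective foliations on surfaces: existence of minimal form and prescription of monodromy}, Internat. J. Math. 18 (2007).

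\bibitem{LPT} F.~Loray, J.~V. Pereira and F.~Touzet, \emph{Representations of quasi-projective groups, flat connections and transversely projective foliations}, J. \'Ec. polytech. Math. 3 (2016); arXiv:1402.1382.

\bibitem{MMQ} C.~Massri, A.~Molinuevo and F.~Quallbrunn, \emph{The Kupka scheme and unfoldings}, arXiv:1509.07231.

\bibitem{Mu} A.~Muniz, \emph{Remarks on the second Chern class of a foliation}, arXiv:2601.12558.

\bibitem{PS} M.~van der Put and M.~F. Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.

\bibitem{Re} I.~Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988).

\bibitem{Sa} K.~Saito, \emph{On a generalization of de Rham lemma}, Ann. Inst. Fourier 26 (1976).

\bibitem{Si} M.~F. Singer, \emph{Liouvillian first integrals of differential equations}, Trans. Amer. Math. Soc. 333 (1992).

\end{thebibliography}

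\end{document}
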